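\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title[$p$-capacity vs surface-area: the disk is extremal]{$p$-capacity vs surface-area:\\ the disk is extremal for $p$ near $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $p$-capacity form of the P\'olya-Szeg\H{o} conjecture in every dimension $n\ge3$, for all $p$ in an interval $(1,p_n)$. If $\Omega\subset\R^n$ is convex and compact with positive surface-area, and $D$ is a flat $(n-1)$-dimensional disk with both sides counted, then
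$$
\frac{\cp(\Omega)}{\area(\partial\Omega)^{\frac{n-p}{n-1}}}\ge\frac{\cp(D)}{\area(\partial D)^{\frac{n-p}{n-1}}}\qquad\forall\quad p\in(1,p_n),
$$
with equality only for disks. The inequality holds with a remainder that measures the spread of the normals of $\Omega$. For these $p$ it identifies the best constant in Xiao's lower bound for the $p$-capacity by the surface-area.
\end{abstract}
\maketitle

\section{Overview}\label{s1}

Let $n\ge3$ and $1<p<n$. Put $E(f)=\int_{\R^n}|\nabla f|^p$. The $p$-capacity of a compact set $\Omega\subset\R^n$ is
$$
\cp(\Omega)=\inf\{E(f):\ f\in C_c^\infty(\R^n),\ f\ge1\text{ on }\Omega\}.
$$
If a convex $\Omega$ lies in a hyperplane, $\area(\partial\Omega)$ is twice its $(n-1)$-volume. We write $\sigma_k$ for the area of $\mathbb S^k$, and
$$
x=(x',z)\in\R^{n-1}\times\R,\qquad\rho=|x'|,\qquad D=\{\rho\le1,\ z=0\},\qquad\omega=\frac{\sigma_{n-2}}{n-1}.
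$$
Thus $\area(\partial D)=2\omega$. The set $\{\rho=1,\ z=0\}$ is the \emph{rim} of $D$.

P\'olya and Szeg\H{o} \cite{PS} conjectured that, for $(n,p)=(3,2)$, the disk has the least capacity among convex sets of given surface-area. In that case a minimizer exists \cite{CFG}, local versions of the conjecture hold \cite{FGP}, and the boundary of a minimizer is subject to curvature obstructions \cite{BFL,ZZ}. A resolution of that case is announced in \cite{LXZZZ}. For general $(n,p)$, Xiao \cite{X} proved
\begin{equation}\label{eX}
\frac{\cp(\Omega)}{\big(\frac{p-1}{n-p}\big)^{1-p}\sigma_{n-1}}\ge\left(\frac{n(p-1)}{p(n-1)}\right)^{p-1}\left(\frac{\area(\partial\Omega)}{\sigma_{n-1}}\right)^{\frac{n-p}{n-1}}.
\end{equation}
To our knowledge, the extremal set in this problem has not been identified for any $n\ge3$ and $p\ne2$. One obstacle is that the potential of the disk is then not explicit.

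We identify the extremal set for $p$ near $1$. Let $\alpha(\nu,\nu')\in[0,\pi]$ be the angle between two unit vectors. Let $S_\Omega$ be the surface-area measure of $\Omega$ on $\mathbb S^{n-1}$, normalized to have mass one, and set
$$
\Theta(\Omega)=\iint\left(\cos^2\frac\alpha2-\Big(1-\frac\alpha\pi\Big)^2\right)dS_\Omega(\nu)\,dS_\Omega(\nu').
$$
The integrand is comparable to $\alpha(\pi-\alpha)^2$. So $\Theta(\Omega)\ge0$, with equality exactly when $\Omega$ lies in a hyperplane.

\begin{theorem}\label{main}
For each $n\ge3$ there are $p_n>1$ and $c_n>0$ with the following property. If $1<p<p_n$ and $\Omega\subset\R^n$ is convex and compact with $\area(\partial\Omega)>0$, then
\begin{equation}\label{emain}
\frac{\cp(\Omega)}{\area(\partial\Omega)^{\frac{n-p}{n-1}}}\ge\Big(1+c_n(p-1)\Theta(\Omega)\Big)\frac{\cp(D)}{\area(\partial D)^{\frac{n-p}{n-1}}}.
\end{equation}
The left side attains its minimum if and only if $\Omega$ is an $(n-1)$-dimensional disk.
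\end{theorem}

The number $p_n$ is not computed, and the proof does not reach $p=2$.

We use the following known facts, in which $\Omega,\Omega'$ are convex and compact with positive surface-area.

\begin{itemize}
\item[(a)] Potential \cite{Le,AGHLV} -- there is a continuous $u$ with $u=1$ on $\Omega$, $u\to0$ at infinity and $E(u)=\cp(\Omega)$. Off $\Omega$ it is $p$-harmonic and real analytic, with $\nabla u\neq0$. The sets $\Omega_t=\{u\ge t\}$ are convex, and $\int_{\{u<t\}}|\nabla u|^p=t\cp(\Omega)$.

\item[(b)] Growth of the level sets \cite[proof of Theorem 2.1]{X} --
$$
-\frac{d}{dt}\vol(\Omega_t)\ge\area(\partial\Omega_t)^{\frac p{p-1}}\cp(\Omega)^{-\frac1{p-1}}.
$$

\item[(c)] Symmetrization \cite{PS} -- Steiner and Schwarz symmetrizations do not increase $E$. In particular, orthogonal projection onto a hyperplane does not increase $\cp$.

\item[(d)] Brunn-Minkowski inequality \cite{CS} -- the function
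$$s\mapsto\cp\big((1-s)\Omega+s\Omega'\big)^{\frac1{n-p}}$$
is concave on $[0,1]$.

\item[(e)] Brendle's isoperimetric inequality \cite{Br} -- if $W$ is a compact domain in a hypersurface of $\R^n$, and $H$ is the \emph{sum} of the principal curvatures, then
$$
|\partial W|+\int_W|H|\,d\sigma\ge I(|W|),\qquad I(m):=\sigma_{n-2}(m/\omega)^{\frac{n-2}{n-1}}.
$$

\item[(f)] Gradient estimate \cite[Theorem 1.1]{KN} -- if $1<p\le2$ and $v>0$ is $p$-harmonic in $B(x,r)$, then $|\nabla\log v(x)|\le C_n/((p-1)r)$.
\end{itemize}

The proof has four parts.

\begin{itemize}
\item[(g)] The disk to a calibration (\S\ref{s2}) -- up to an error smaller than any power of $p-1$, the capacity of $D$ is certified by an almost vertical divergence-free field.

\item[(h)] A convex surface to four disks (\S\ref{s3}) -- we cut $\partial\Omega$ along two random shadow boundaries and transplant the field to each piece by (e). The spreading of the normal lines pays for the cuts and for the curvature term in (e). This gives \eqref{emain} up to the same small error.

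\item[(i)] A thin body to bodies of revolution (\S\ref{s4}) -- near the disk that error must be removed. We slice $\Omega$ along the rays of an optimal transport and magnify the rim of each slice until (h) is effective. Then (d) carries the estimate back to the original scale.

\item[(j)] Surface-area to $p$-capacity (\S\ref{s5}) -- a counterexample to \eqref{emain} is close to a disk by (h), and is therefore excluded by (i).
\end{itemize}

From now on
$$
\eps=p-1,\qquad q=\frac p\eps,\qquad\kappa=\frac\eps{n-1},\qquad\cc=\cp(D),
$$
so that $\frac{n-p}{n-1}=1-\kappa$. Constants $C,c>0$ depend only on $n$ and on parameters declared fixed. The number $\eps$ is always small in terms of these. A quantity is \emph{negligible} if it is $O(\eps^N)$ for every $N$. We often use Young's inequality in the form
\begin{equation}\label{young}
|\xi|^p\ge p\,Y\cdot\xi-\eps|Y|^q.
\end{equation}

\section{The disk to a calibration}\label{s2}

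A lower bound for a capacity comes from a divergence-free field; this is Thomson's principle \cite{PS}. The optimal field for $D$ turns through a right angle at the rim. We show that this part of the field can be discarded at a very small cost.

Let $U$ be the potential of $D$. By symmetry and (a), $U_\rho\le0$ and $U_z\le0$ for $z>0$. The superlevel set through $(\rho,z)$ is convex and contains the rim, so
\begin{equation}\label{tilt}
(1-\rho)|U_\rho|\le z|U_z|\qquad(\rho<1,\ z>0).
\end{equation}
Testing the equation with $\chi^p(1-U)$, for a cut-off function $\chi$, gives
\begin{equation}\label{cacc}
\int_{\{\operatorname{dist}(\cdot,\,\mathrm{rim})<r\}}|\nabla U|^p\le Cr^{2-p}\qquad(0<r<1).
\end{equation}

\begin{lemma}\label{l21}
One has $\cc=2\omega\,\eps^{-\eps/2}e^{O(\eps)}$.
\end{lemma}

\begin{proof}
For the upper bound use the $W^{1,p}$ function equal to $\big(1-\frac{|z|}{\sqrt\eps(1-\rho^2)}\big)_+$ for $\rho<1$ and to $0$ elsewhere.

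For the lower bound, let $D_t$ have radius $R\ge1$, half-height $a$ and volume $v\le2a\omega R^{n-1}$. It contains a double cone of area $2\omega R^{n-2}\sqrt{R^2+a^2}$. Together with the isoperimetric inequality for large $v$, this gives
$$\area(\partial D_t)\ge2\omega\big(1+c\min\{v^2,v^{1-1/n}\}\big).$$
Dividing (b) by $\area(\partial D_t)^q$ and integrating in $t$ yields $\cc^{-1/\eps}\le C\sqrt\eps\,(2\omega)^{-q}$.
\end{proof}

\begin{lemma}\label{l22}
For fixed $\beta\in(0,1]$, the integral of $|\nabla U|^p$ outside the double cone $\{|z|\le\beta(1-\rho)\}$ is negligible.
\end{lemma}

\begin{proof}
We work in $\{z>0\}$. Fix a large $M$ and put $\eta=\eps^M$, $\gamma=1/(20M)$ and $S=\eps^{-1/6}$. On the cylinder $Z=\{\rho<1,\ 0<z<2\}$ define
$$
\psi=\eps^{1/3}(1+\eta-\rho^2)^{1-\gamma},\qquad s=z/\psi,\qquad b=(e^{2-s}-e^{2-S})_+.
$$
The function $\psi$ is concave in $x'$, and
$$
S|\nabla\psi|\le2\eps^{\frac16-\frac1{20}},\qquad-\psi\Delta\psi\ge c\eps^{2/3}\ge4\eps.
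$$

\emph{Step 1: a barrier.} On $\{1\le s<S\}$ let $Y=|\nabla b|^\eps\mathbf n$, where
$$\mathbf n=(-s\nabla\psi,1)/W,\qquad W=(1+s^2|\nabla\psi|^2)^{1/2}\le\sqrt2.$$
We have $|\nabla b|=e^{2-s}W/\psi$ and $\partial_{\mathbf n}s=W/\psi$, and also $\partial_{\mathbf n}\psi\le0$. The concavity of $\psi$ gives $\partial_{\mathbf n}W\ge0$ and $\dv\mathbf n\ge-s\Delta\psi/W^3$. Hence
$$
\dv Y\ge|\nabla b|^\eps\left(\frac{-\Delta\psi}{W^3}-\frac{\eps W}{\psi}\right)\ge0.
$$
Extend $Y$ to $Z\cap\{s\ge S\}$ by keeping it constant along the normal lines of the concave graph $z=S\psi$. Then $\dv Y\ge0$ there too, and $|Y|^q$ is negligible there. Everywhere $|Y|\le2$, and the horizontal part of $Y$ tends to zero uniformly with $\eps$.

\emph{Step 2: comparison.} Extend $b$ by $b(1,z)(1+\eta-\rho)_+/\eta$ for $\rho\ge1$, and by $0$ for $z\ge2$. In $O=\{\rho>1\}$ it is supported within $2\eta$ of the rim and has energy at most $\sqrt\eta$. The even extension of $\min\{U,b\}$ competes with $U$. With $w=(U-b)_+$, minimality and \eqref{cacc} give
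\begin{equation}\label{e23}
\int_O|\nabla U|^p+\int_{Z\cap\{w>0\}}\big(|\nabla U|^p-|\nabla b|^p\big)\le C\sqrt\eta.
\end{equation}
Note that $w=0$ for $s\le1$. For $1<s<S$ the second integrand is at least $-pY\cdot\nabla w$, by convexity. For $s>S$ it is at least
$$(1-2^{-\eps})|\nabla U|^p-pY\cdot\nabla w-2\eps|Y|^q,$$
by Young's inequality.

Since $U\le|x|^{-(n-p)/\eps}$, the function $U$ is negligible for $|x|\ge2$. Integration by parts therefore gives, up to negligible terms,
$$
-p\int_ZY\cdot\nabla w\ge-\frac14\int_{\{\rho=1,\,z<2\}}U\ge-\frac14\int_{\{1<\rho<2,\,z<2\}}|\nabla U|\ge-\frac12\int_O|\nabla U|^p.
$$
The last step uses $|\xi|\le2|\xi|^p+2^{-1/\eps}$.

Now \eqref{e23} bounds the energy in $O\cup(Z\cap\{s>S\})$ by $C\sqrt\eta/\eps$. The energy in $\{z>2\}$ is negligible by (a). The set $\{s\le S\}$ lies in the union of the cone and the $C\eta$-neighbourhood of the rim, where \eqref{cacc} applies. As $M$ is arbitrary, the lemma follows.
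\end{proof}

\begin{theorem}\label{t23}
Fix $\theta\in(0,1)$ and $N$. For small $\eps$ there is a smooth, rotationally symmetric field $V=(V_\rho,V_z)$ on $\{\rho\le1,\ z\ge0\}$ such that
$$
\dv V=0,\qquad|V_\rho|\le\theta,\qquad p\int_DV_z-\eps\int|V|^q\ge\frac\cc2-C\eps^N.
$$
\end{theorem}

\begin{proof}
Put $\eta=\eps^{2N}$ and $V^0=-|\nabla U|^{p-2}\nabla U$. By Lemma \ref{l22} and Fubini's theorem there is $\beta\in[\theta/4,\theta/2]$ such that $\int_T|\nabla U|^p\,d\sigma$ is negligible, where
$$T=\{z=\beta(1-\rho),\ \rho\le1-\eta\}.$$

The function equal to $U$ for $z\ge0$ and to $2-U$ for $z<0$ is positive and $p$-harmonic in $\{\rho<1\}$. Hence below $T$ the field $V^0$ is continuous up to $z=0$, and (f) gives $|V^0|\le(C/(\eps\eta))^\eps\le2$. By \eqref{tilt}, $|V^0_\rho|\le\theta$ there.

The total flux of $V^0$ out of $D$ is $\cc$. Testing with a cut-off function and using H\"older's inequality shows that at most $C\eta^{(2-p)/p}$ of it comes from $\{\rho>1-\eta\}$. So the upward flux through $\{\rho\le1-\eta,\ z=0\}$ is at least $\cc/2-C\eps^N$.

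Above $T$, continue the flux along the normal lines of $T$ as a divergence-free field. Take the field to be zero at points not reached by these lines. Its length does not increase along a line, and its horizontal part is at most $2\beta$. Each line leaves the cylinder within distance $C$. So the continued field has negligible $q$-energy above $T$, while below $T$ we have $\int|V^0|^q=\int|\nabla U|^p\le\cc/2$.

Since $p-\eps=1$, this field has the required properties on $\{\rho\le1-\eta\}$, apart from smoothness. Shift it slightly downwards, mollify it, and dilate it by $(1-2\eta)^{-1}$.
\end{proof}

\section{A convex surface to four disks}\label{s3}

Inequality \eqref{eX} rests on the fact that every level set of the potential has at least the area of $\partial\Omega$. To reach the disk one has to measure the excess area as well. We first bound the size of a competitor.

\begin{lemma}\label{l31}
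Let $\Omega$ be a convex body with $\area(\partial\Omega)=2\omega$ and $\cp(\Omega)\le(1+\eps)\cc$. Then $\diam\Omega\le\eps^{-n}$, and the minimal width of $\Omega$ is at most $C\eps^{-n}\sqrt{\Theta(\Omega)}$.
\end{lemma}

\begin{proof}
By John's theorem, $\Omega$ lies in a box with sides $a_1\ge\dots\ge a_n$ such that $a_1\cdots a_{n-1}\le C$. Centre the box at the origin. For $i<n$, comparison gives
$$u\le\big(a_i/\sqrt{x_i^2+x_n^2}\,\big)^{(2-p)/\eps}.$$
Hence $\vol(\Omega_{1/2})\le Ca_{n-1}$. On the other hand $\vol(\Omega_{1/2})\ge c\eps$, by (b) and Lemma \ref{l21}. So $a_{n-1}\ge c\eps$ and $a_1\le C\eps^{2-n}$.

For the width we may assume that $\Theta=\Theta(\Omega)$ is small. The integrand of $\Theta$ dominates $c\sin^2\alpha$, so after a rotation $\int_{\partial\Omega}(1-\nu_z^2)\,d\sigma\le C\Theta$. Then the projection of $\Omega$ onto $\{z=0\}$ has volume at least $\omega/2$, and its projection along any horizontal direction has volume at most $C\sqrt\Theta$.

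Let $h$ be the vertical extent of $\Omega$. Project along a horizontal direction that puts a highest point above a lowest one. The image is convex, contains a vertical segment of length $h$, and lies over a base of $(n-2)$-volume at least $\omega/(2\diam\Omega)$. Thus $ch/\diam\Omega\le C\sqrt\Theta$.
\end{proof}

\begin{theorem}\label{t32}
Fix $N$. For small $\eps$, every convex body $\Omega$ with $\area(\partial\Omega)=2\omega$ satisfies
$$
\cp(\Omega)\ge\cc\big(1+2\kappa\Theta(\Omega)\big)-C\eps^N.
$$
\end{theorem}

\begin{proof}
By approximation from outside and scaling, we may take $\Sigma=\partial\Omega$ smooth with positive principal curvatures $k_i$. Since $\Theta\le1/2$, Lemma \ref{l31} lets us assume $\Omega\subset B(0,\eps^{-n})$.

Write the potential as $u(x,d)$ in the normal coordinates $x+d\nu(x)$, whose Jacobian is $J=\prod(1+dk_i)$. Then $u_d<0$. Let $\tau=2^{-1/\eps}$. The region $\{u>\tau\}$ lies in $B(0,2\eps^{-n})$. For $\tau<t<1$ let $d=\phi_t(x)$ describe the level set $\{u=t\}$, and put
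$$w(x)=\int_\tau^1\phi_t(x)\,dt.$$

We may assume that $\{\nabla_\Sigma u=0\}$ is a null set. Indeed, this holds for $ue^{-\delta d(x_1+2\eps^{-n})}$ for all but countably many $\delta>0$. The argument below applies to that function, and we may then let $\delta\to0$.

\emph{Step 1: the pieces.} Choose $e_1,e_2\in\mathbb S^{n-1}$ independently and uniformly. The sets $\Gamma_i=\{x\in\Sigma:\nu(x)\cdot e_i=0\}$ cut $\Sigma$ into four pieces $\Sigma_j$. Write $|\Sigma_j|=\omega r_j^{n-1}$. Since $|\nabla_\Sigma(\nu\cdot e_i)|\le H$, the co-area formula gives
\begin{equation}\label{crofton}
\mathbb E\int_{\Gamma_i}w\le C_0\int_\Sigma Hw\,d\sigma,\qquad C_0=\frac{\sigma_{n-2}}{\sigma_{n-1}}.
\end{equation}
Take $V$ from Theorem \ref{t23} with $\theta=1/(4+16C_0)$. Put $V^j=r_j^{-\eps}V(\cdot/r_j)$ if $r_j\ge\eps^N$, and $V^j=0$ otherwise. Then $|V^j_\rho|\le2\theta\le1/2$. If $Q_j$ denotes the flux of $V^j$ through the disk $r_jD$, scaling gives
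\begin{equation}\label{e32}
p(1-\tau)Q_j-\eps\int|V^j|^q\ge\frac\cc2\,r_j^{n-p}-C\eps^N.
\end{equation}

\emph{Step 2: transplantation.} Fix $j$, and let
$$W_{t,d}=\{x\in\Sigma_j:u(x,d)>t\},\qquad m(t,d)=|W_{t,d}|.$$
Let $a(t,d)$ and $b(t,d)$ be the values of $V_z^j$ and $|V_\rho^j|$ at height $d$ and radius $(m(t,d)/\omega)^{1/(n-1)}$. Through $t=u(x,d)$ we also regard them as functions of $(x,d)$. Below, $\iint$ means integration with respect to $d\sigma\,dd$ over $\{x\in\Sigma_j,\ u>\tau\}$. By equimeasurability,
\begin{equation}\label{e33}
\iint(a^2+b^2)^{q/2}\le\int|V^j|^q.
\end{equation}

Let $Q(m,d)$ be the flux of $V^j$ through the centred horizontal disk of volume $m$ at height $d$. Then $Q_m=V^j_z$ and $|Q_d|=I(m)|V^j_\rho|$. For almost every $t$, the function $m(t,\cdot)$ decreases continuously from $|\Sigma_j|$ to $0$. It is the distribution function of $\phi_t$. The chain rule for $Q(m(t,d),d)$ gives
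$$
Q_j\le\int_{\Sigma_j}a(t,\phi_t)\,d\sigma+\int_0^\infty I(m(t,d))\,b(t,d)\,dd.
$$
Bound $I(m(t,d))$ by applying (e) to $W_{t,d}$, integrate over $t\in(\tau,1)$, and use the co-area formula. We obtain
\begin{equation}\label{e34}
(1-\tau)Q_j\le\iint\big(a|u_d|+b|\nabla_\Sigma u|\big)+2\theta\left(\int_{\partial\Sigma_j}w+\int_{\Sigma_j}Hw\,d\sigma\right).
\end{equation}

\emph{Step 3: the gain from convexity.} The tangential part of the Euclidean gradient $\nabla u$ has length at least $|\nabla_\Sigma u|/J$. Apply \eqref{young} to the vector of the lengths of the normal and tangential parts of $\nabla u$, with
$$
Y=\frac1J\,(a,b)+\Big(1-\frac1J\Big)\Big(\frac12,b\Big).
$$
By the convexity of $|\cdot|^q$ and $b\le1/2$,
$$
J|\nabla u|^p\ge p\big(a|u_d|+b|\nabla_\Sigma u|\big)-\eps(a^2+b^2)^{q/2}+\frac p2(J-1)|u_d|-2^{-q/2}J.
$$
The last term has a negligible integral. Since $J-1\ge dH$, we have $\iint(J-1)|u_d|\ge\int_{\Sigma_j}Hw$. Summing over $j$ and using \eqref{e32}--\eqref{e34} gives
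$$
\cp(\Omega)\ge\frac\cc2\sum_jr_j^{n-p}-C\eps^N+p\Big(\frac12-2\theta\Big)\int_\Sigma Hw\,d\sigma-4p\theta\sum_{i=1}^2\int_{\Gamma_i}w.
$$
By \eqref{crofton} and the choice of $\theta$, the last two terms together have nonnegative expectation.

\emph{Step 4: averaging.} Let $\Sigma(x)$ be the piece containing $x$. Two points whose normals make the angle $\alpha$ lie in the same piece with probability $(1-\alpha/\pi)^2$. Because $\int_\Sigma\nu\,d\sigma=0$, the double mean of $\cos^2(\alpha/2)$ is $1/2$. So the mean of $|\Sigma(x)|/\omega$ over $x,e_1,e_2$ equals $1-2\Theta(\Omega)$. Jensen's inequality now gives
$$
\mathbb E\,\frac12\sum_jr_j^{n-p}=\mathbb E\,\frac1{2\omega}\int_\Sigma\Big(\frac{|\Sigma(x)|}\omega\Big)^{-\kappa}d\sigma\ge\big(1-2\Theta(\Omega)\big)^{-\kappa}\ge1+2\kappa\Theta(\Omega).\qedhere
$$
\end{proof}

\section{A thin body to bodies of revolution}\label{s4}

For very thin bodies the error in Theorem \ref{t32} exceeds the gain. Steiner symmetrization does not help, because it loses the lateral area. We use instead a decomposition into vertical half-planes, in the spirit of the needle decompositions of Klartag \cite{Kl} and Cavalletti-Mondino \cite{CM}. In this section $B_r$ is the centred ball in $\R^{n-1}$, and $\per$ is the perimeter there.

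\begin{theorem}\label{t41}
There is $M=M(n)$ such that the following holds for small $\eps$. Let $\Omega$ be a smooth, strictly convex body of minimal width $h\le\eps^M$, lying in $\{0\le z\le h\}$. Suppose that its projection $F$ onto $\R^{n-1}$ satisfies
$$|F|=\omega,\qquad B_{1-\eta}\subset F\subset B_{1+\eta},\qquad\eta=\eps^M.$$
Then
$$
\cp(\Omega)\ge\cc\left(\frac{\area(\partial\Omega)}{2\omega}\right)^{1-\kappa}+c\,\eps h.
$$
\end{theorem}

\begin{proof}
Put $\mu=\eps^3$ and $\lambda=\mu/h$. We take $M$ so large that $1/\lambda$, and each of the finitely many positive powers of $\eta$ occurring below, is at most $\mu^2$. In particular $h\le\eps^9$. All errors in the capacity will be $O(\mu h)$.

Write $\Omega=\{(y,z):y\in F,\ -g_-(y)\le z\le g_+(y)\}$, with $g_\pm$ concave. The thickness $T=g_++g_-$ vanishes on $\partial F$, so $|\nabla T(0)|\le2T(0)$. The two tangent planes over the origin therefore confine $\Omega$ to a slab of width $CT(0)$. Thus
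\begin{equation}\label{e41}
T(0)\ge ch.
\end{equation}

\emph{Step 1: the rays.} By Brenier's theorem \cite{Bre} there is a convex function
$$\Phi(y)=\max_{e\in\mathbb S^{n-2}}\big(y\cdot e-\psi(e)\big)$$
whose gradient $X$ carries the uniform probability on $F$ to the uniform probability on $\mathbb S^{n-2}$. Here $\psi$ is the restriction of a finite convex function, so it is twice differentiable at almost every $e$.

For such $e$, the points at which $e$ is a maximizer form a half-line, contained in $\{\nabla\psi(e)+se:s\in\R\}$ and directed along $e$. On it $\nabla^2\psi(e)+s\,\mathrm{Id}\ge0$, the derivatives being taken on the sphere. The determinant of this matrix is the Jacobian of $(e,s)\mapsto\nabla\psi(e)+se$. By the area formula we obtain disjoint rays $\{y_e+te:t>0\}$ that cover $F$ up to a null set, with these properties. Each meets $F$ for $0\le t\le L=L(e)$. On the rays the volume element is $J(t)\,dt\,de$, where
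$$
J(t)=\prod_{i=1}^{n-2}\big(r_i(e)+t\big),\qquad r_i(e)\ge0,\qquad\int_0^LJ\,dt=\frac1{n-1}.
$$

On each ray introduce the coordinate
$$\rho(t)=\Big((n-1)\int_0^tJ\Big)^{1/(n-1)}.$$
It is concave because $J^{1/(n-2)}$ is concave, and $\rho'\to1$ at infinity. Hence
$$
\rho'\ge1,\qquad\rho(L)=1,\qquad L\le1\le J(L),\qquad J\,dt=\rho^{n-2}d\rho.
$$
If $u$ is the potential of $\Omega$, regard $u^e(\rho,z)=u(y_e+t(\rho)e,z)$ as a rotationally symmetric function on $\R^n$. Since $\rho'\ge1$,
\begin{equation}\label{e42}
\cp(\Omega)\ge\frac1{\sigma_{n-2}}\int E(u^e)\,de.
\end{equation}
By (c), $E(u^e)\ge\cc$ for almost every $e$.

\emph{Step 2: the rays are almost radial.} Compare $X$ with a coupling that is radial on $B_{1-\eta}$. Optimality gives $\int_F(|y|-y\cdot X)\,dy\le C\eta$. Let $y\in F$ with $|y|\ge1/2$, and let $s=\eta^{1/(n+1)}$. Within distance $s$ of $y/2$ there is then a point $y'$ with $|X(y')-y/|y||\le Cs$. The monotonicity $(X(y)-X(y'))\cdot(y-y')\ge0$ yields
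\begin{equation}\label{e43}
\big|X(y)-y/|y|\big|\le C\sqrt s=O(\mu).
\end{equation}

The segments $L<t<L+r$ lie in $(F+B_r)\setminus F$. Letting $r\to0$ gives
$$\int J(L)\,de\le\per(F)\le\sigma_{n-2}+C\eta.$$
Call $e$ \emph{good} if $J(L)\le1+\sqrt\eta$, and \emph{bad} otherwise. Then
\begin{equation}\label{e44}
\int_{\rm bad}de\le\int_{\rm bad}J(L)\,de=O(\mu).
\end{equation}
Let $a=J(L)^{1/(n-2)}$. Since $(J^{1/(n-2)})'\ge1$, integration gives $1\le a^{n-1}-(a-L)^{n-1}$. Combining this with \eqref{e43} at the endpoint of the ray, we get
\begin{equation}\label{e45}
L=1+O(\mu),\qquad y_e=O(\mu)\qquad\text{for good }e.
\end{equation}
We write $\langle f\rangle=\sigma_{n-2}^{-1}\int_{\rm good}f\,de$.

\emph{Step 3: a convex model for each good slice.} Fix a good $e$. Let $\ell(t)$ be the affine function with $\ell(0)=(g_+-g_-)(y_e)/2$ and $\ell(L)=g_+(y_e+Le)$. Put
$$G_\pm(t)=g_\pm(y_e+te)\mp\ell(t).$$
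These functions are concave, with $0\le G_\pm\le Ch$ and $G_\pm(L)=0$. In particular $G_\pm'\le Ch$ for $t\ge1/2$.

Let $\rho_1=1-1/\lambda$ and $t_1=t(\rho_1)$. Then $t_1=1+O(\mu)$, and $1\le\rho'\le1/t_1$ on $[t_1,L]$. Define
$$
A_\pm(\rho)=\begin{cases}G_\pm(t_1),&0\le\rho\le\rho_1,\\ \min\{G_\pm(t(\rho)),G_\pm(t_1)\},&\rho_1\le\rho\le1.\end{cases}
$$
These functions are concave and nonincreasing. Therefore
$$K_e=\{\rho\le1,\ -A_-(\rho)\le z\le A_+(\rho)\}$$
is a convex body of revolution containing $D$. Its thickness is $T_e=T(y_e+t_1e)$. With $\Psi(s)=\sqrt{1+s^2}-1$, put
$$
\delta_e=\sigma_{n-2}\sum_\pm\int_{\rho_1}^1\Psi(A_\pm')\,d\rho=O(h).
$$
We claim that
\begin{equation}\label{e46}
\area(\partial\Omega)-2\omega=\sum_\pm\int_F\Psi(|\nabla g_\pm|)\,dy\le\langle\delta_e\rangle+C\mu h.
\end{equation}

Let $g$ be $g_+$ or $g_-$, with corresponding $G$ and $A$. By the co-area formula $\int_F|\nabla g|\le Ch$. So the set $\{|\nabla g|\le16\mu\}$ contributes $O(\mu h)$.

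Call the remaining points $y$ \emph{steep}, and put $v=-\nabla g/|\nabla g|$ there. The tangent-plane inequality at $y$, evaluated at $(1-\eta)v$, gives $v\cdot y\ge1-\eta-1/\lambda$. With \eqref{e43} this shows $v=X(y)+O(\mu)$. We may therefore replace $|\nabla g|$ by $-\partial_tg\ge8\mu$ at a total cost $O(\mu h)$.

The variation of $g$ along any ray is $O(h)$, so by \eqref{e44} the bad rays contribute $O(\mu h)$. On a good ray, a steep point satisfies $L-t\le h/(8\mu)$, and hence $t\ge t_1$. On $[t_1,L]$ both $J$ and $\rho'$ equal $1+O(\mu)$. On that interval the variation of $\ell$, and the variation of $G$ above the level $G(t_1)$, are $O(h/\lambda)$. Since $\Psi$ is $1$-Lipschitz,
$$\int_{t_1}^L\Psi(\partial_tg)J\,dt\le\int_{\rho_1}^1\Psi(A')\,d\rho+C\mu h.$$
This proves \eqref{e46}.

\emph{Step 4: magnifying the rim.} Let $K_e'$ be the convex body of revolution over $D$ with profiles
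$$a_\pm(r)=\lambda A_\pm(\rho_1+r/\lambda),\qquad0\le r\le1.$$
Its thickness is $\lambda T_e\le\mu$, and
\begin{equation}\label{e47}
K_e=\Big(1-\frac1\lambda\Big)D+\frac1\lambda K_e'.
\end{equation}
Concavity gives $(1-r)|a_\pm'(r)|\le\mu$, and $\Psi(s)\le s^2$. Hence $\int_0^1(1-r^{n-2})\Psi(a_\pm')\,dr\le C\mu^2$, that is,
$$\area(\partial K_e')=2\omega+\lambda\delta_e+O(\mu^2).$$

We also have $\Theta(K_e')\ge c\lambda T_e$. To see this, keep only pairs of points on the same graph whose horizontal positions make an obtuse angle, the second point having $r\le1/2$. For such a pair, $\alpha$ is at most $2\pi/3$ and at least the length of the horizontal part of the first normal. Since $|a_\pm'|$ is nondecreasing,
$$\Theta(K_e')\ge c\sum_\pm\int_0^1|a_\pm'|r^{n-2}dr\ge c\lambda T_e.$$

Theorem \ref{t32} with $N=6$ now gives, after scaling,
$$
\left(\frac{\cp(K_e')}{\cc}\right)^{\frac1{n-p}}\ge1+\frac{\lambda\delta_e}{2\omega(n-1)}+c\eps\lambda T_e-C\mu^2.
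$$
By \eqref{e47}, (d) and Bernoulli's inequality,
\begin{equation}\label{e48}
\cp(K_e)\ge\cc\Big(1+(1-\kappa)\frac{\delta_e}{2\omega}\Big)+c\eps T_e-C\mu h.
\end{equation}
The error is now proportional to $h$, however small $h$ is.

\emph{Step 5: from the model back to the slice.} Let $b_\pm$ be the difference $G_\pm(0)-G_\pm(t_1)$, divided by $\rho_1$ if it is nonnegative and by $t_1$ otherwise. On $[0,t_1]$ we have $t/t_1\le\rho/\rho_1$ and $t_1-t\le\rho_1-\rho$. So the concavity of $G_\pm$ gives
\begin{equation}\label{e49}
G_\pm(t(\rho))\ge A_\pm(\rho)+b_\pm(\rho_1-\rho)_+\qquad(0\le\rho\le1).
\end{equation}
By \eqref{e45},
\begin{equation}\label{e410}
b_++b_-=T(0)-T_e+O(\mu h).
\end{equation}

Set
$$\gamma_\pm(\rho)=\ell\big(t(\min\{\rho,1\})\big)\pm b_\pm(\rho_1-\rho)_+,$$
so that $|\gamma_\pm'|\le Ch$. For $\rho\le1$ let $u^e_+$ be $u^e$ redefined as $1$ below the slice of $\Omega$, and let $u^e_-$ be $u^e$ redefined as $1$ above it. For $\rho>1$ let $u^e_\pm=u^e$. Define
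$$\tilde u(\rho,z)=u^e_\pm(\rho,z+\gamma_\pm(\rho))\qquad\text{for }\pm z\ge0.$$
By \eqref{e49}, $\tilde u$ is continuous and equals $1$ on $K_e$. Writing $\gamma=\gamma_\pm$ for $\pm z>0$, we get by convexity
\begin{equation}\label{e411}
E(u^e)=\int\big|(\tilde u_\rho-\gamma'\tilde u_z,\tilde u_z)\big|^p\ge E(\tilde u)-\int\gamma'P(\nabla\tilde u),
\end{equation}
where $P(\xi)=p|\xi|^{p-2}\xi_\rho\xi_z$.

The function $P(\nabla U)$ is odd in $z$ and nonnegative for $z>0$. Hence the contribution of $\ell$ cancels, and
$$
-\int\gamma'P(\nabla U)=\mathfrak m\,(b_++b_-),\qquad\mathfrak m:=\int_{\{z>0,\ \rho<\rho_1\}}P(\nabla U).
$$
We have $c\eps\le\mathfrak m\le C$. Indeed, vertical dilations preserve $D$, so $p\int|\nabla U|^{p-2}U_z^2=\cc$. It follows that $\int|\nabla U|^{p-2}U_\rho^2=\eps\cc/p$. By Lemma \ref{l22} and \eqref{cacc}, all but $O(\eps^2)$ of this integral comes from $\{|z|\le1-\rho,\ \rho<\rho_1\}$. There $|U_\rho|\le|U_z|$, by \eqref{tilt}.

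We claim that for every good $e$
\begin{equation}\label{e412}
E(u^e)\ge\cc\Big(1+(1-\kappa)\frac{\delta_e}{2\omega}\Big)+c\eps T_e+\mathfrak m\big(T(0)-T_e\big)-C\mu h.
\end{equation}

\emph{Case 1: $E(\tilde u)>\cc+\eps^8$.} Then $E(u^e)\ge(1-Ch)E(\tilde u)\ge\cc+\eps^8/2$, whereas the right side of \eqref{e412} is at most $\cc+Ch$.

\emph{Case 2: $E(\tilde u)\le\cc+\eps^8$.} The function $(\tilde u+U)/2$ has energy at least $\cc$. We use the uniform convexity inequality \cite{BCL}
$$
\Big\|\frac{f+g}2\Big\|_p^2+\eps\Big\|\frac{f-g}2\Big\|_p^2\le\frac{\|f\|_p^2+\|g\|_p^2}2.
$$
It holds for vector-valued functions because Euclidean space embeds isometrically in $L^p$. It gives $\|\nabla\tilde u-\nabla U\|_p\le C\eps^{7/2}$. Since $|P(\xi)-P(\xi')|\le C(|\xi|+|\xi'|)^\eps|\xi-\xi'|$, we may replace $P(\nabla\tilde u)$ by $P(\nabla U)$ in \eqref{e411} at a cost $O(\mu h)$. Now \eqref{e412} follows from $E(\tilde u)\ge\cp(K_e)$, \eqref{e48} and \eqref{e410}.

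\emph{Step 6: averaging.} By concavity and \eqref{e45},
$$T_e\le T(0)+\nabla T(0)\cdot e+C\mu h.$$
With \eqref{e44} this gives $\langle T(0)-T_e\rangle\ge-C\mu h$. Since $c\eps\le\mathfrak m\le C$, after decreasing $c$ we have
$$
\big\langle c\eps T_e+\mathfrak m(T(0)-T_e)\big\rangle\ge c\eps T(0)-C\mu h.
$$
Insert \eqref{e412} for good $e$, and $E(u^e)\ge\cc$ for bad $e$, into \eqref{e42}. By \eqref{e41} and \eqref{e46},
$$
\cp(\Omega)\ge\cc\left(1+(1-\kappa)\frac{\area(\partial\Omega)-2\omega}{2\omega}\right)+c\eps h-C\mu h.
$$
The theorem follows from $(1+s)^{1-\kappa}\le1+(1-\kappa)s$ and $\mu=\eps^3$.
\end{proof}

\section{Surface-area to $p$-capacity}\label{s5}

Among flat sets the disk is extremal, by Schwarz symmetrization \cite{PS}. To join Theorems \ref{t32} and \ref{t41} we need a rough quantitative form of this fact, with constants polynomial in $1/\eps$.

\begin{lemma}\label{l51}
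Let $F\subset\R^{n-1}\times\{0\}$ be convex and compact with $|F|=\omega$, and put $R=\max\{\diam F,1/\eps\}$. If $\cp(F)\le\cc+\delta$ with $0<\delta\le\eps$, then
$$\per(F)\le\sigma_{n-2}+R^C\delta^{1/12}.$$
\end{lemma}

\begin{proof}
Put $\tau=\delta^{1/6}$. We may assume that $\tau$ is below a fixed large negative power of $R$, since otherwise the claim is trivial. Let $u$ be the potential of $F$, and let $1-2\tau\le t\le1-\tau$.

Suppose that a point is at distance $r\le R$ from $F$. Then $F$ lies in a ball of radius $R^2/r+r/2$ whose centre is at distance $R^2/r+r$ from that point. By comparison, $u\le1-r^2/(4R^2)$ at the point. Hence $F_t$ lies within $CR\sqrt\tau$ of $F$.

By (b) and Lemma \ref{l21}, $\vol(F_t)\ge c\tau\eps$. So $F_t$ reaches the height $\tau R^{-C}$. By convexity, its slice at any height $z\in(0,\tau^2)$ contains a translate of $(1-R^C\tau)F$. Let $m(t,z)$ and $\Pi(t,z)$ be the volume and the perimeter of the slice of $F_t$ at height $z$. On the rectangle $\mathcal R=[1-2\tau,1-\tau]\times(0,\tau^2)$ we have shown
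\begin{equation}\label{e51}
m\ge\omega/2,\qquad\Pi\le R^C,\qquad\Pi-I(m)\ge\per(F)-\sigma_{n-2}-R^C\sqrt\tau.
\end{equation}

The co-area formula in each horizontal hyperplane and Jensen's inequality give
$$
E(u)\ge\iint\big(\Pi^2+m_z^2\big)^{p/2}|m_t|^{-\eps}\,dt\,dz.
$$
The same integral with $I(m)\le\Pi$ in place of $\Pi$ is the energy of the Schwarz symmetrization of $u$, which is at least $\cc$. So the two integrals differ by at most $\delta$.

On $\mathcal R$ the function $m$ is monotone in each variable and at most $R^C$. Hence $|m_t|\le R^C/\tau$ and $|m_z|\le R^C/\tau^2$ on at least half of $\mathcal R$. On that part the two integrands differ by at least $R^{-C}\tau^2(\Pi-I(m))$. As $|\mathcal R|=\tau^3$, at some point of $\mathcal R$ we have $\Pi-I(m)\le R^C\delta\tau^{-5}=R^C\tau$. Now apply \eqref{e51}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Capacity, surface-area and $\Theta$ are continuous along decreasing sequences of convex compact sets with positive limiting area. So it suffices to prove \eqref{emain} for a smooth, strictly convex body. Let $0<c_n\le1/(n-1)$, and suppose that \eqref{emain} fails for such a body $\Omega$ with $\area(\partial\Omega)=2\omega$.

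Fix a large $N=N(n)$. Theorem \ref{t32} gives $\Theta(\Omega)\le C\eps^{N-1}$. By Lemma \ref{l31}, $\diam\Omega\le\eps^{-n}$ and the minimal width $h$ is at most $\eps^{N/4}$. Choose coordinates with $\Omega\subset\{0\le z\le h\}$. Let $F$ be the projection of $\Omega$ onto $\{z=0\}$, and let $\nu'$ be the horizontal part of the normal. The co-area formula gives
\begin{equation}\label{e52}
0\le\area(\partial\Omega)-2|F|\le\int_{\partial\Omega}|\nu'|\,d\sigma\le h\per(F).
\end{equation}

Dilate $\Omega$ so that $|F|=\omega$. By \eqref{e52} the factor is $1+O(\eps^{N/5})$. By (c) and the failure of \eqref{emain},
$$\cp(F)\le\cp(\Omega)\le\cc+C\eps^{N/5}.$$
Lemma \ref{l51} then gives $\per(F)\le\sigma_{n-2}+\eps^{N/100}$, provided $N$ is large.

A convex body of volume $\omega$ with small isoperimetric deficit $s$ is within Hausdorff distance $Cs^c$ of a unit ball \cite{GS}. So if $N$ is large in terms of $n$, a horizontal translate of $\Omega$ satisfies the hypotheses of Theorem \ref{t41}. The integrand of $\Theta$ is at most $C\sin\alpha$, so \eqref{e52} also gives $\Theta(\Omega)\le Ch$. Therefore
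$$
\cp(\Omega)\ge\cc\left(\frac{\area(\partial\Omega)}{2\omega}\right)^{1-\kappa}\big(1+c\eps\,\Theta(\Omega)\big),
$$
where $c$ depends only on $n$. Taking $c_n\le c$ gives a contradiction. Every smallness condition on $\eps$ depended only on $n$, and this defines $p_n$.

Finally, suppose that $\Omega$ attains the minimum. Then $\Theta(\Omega)=0$ by \eqref{emain}, so $\Omega$ is flat. Scale it to have $(n-1)$-volume $\omega$. Letting $\delta\to0$ in Lemma \ref{l51} gives equality in the isoperimetric inequality of $\R^{n-1}$. So $\Omega$ is a disk.
\end{proof}

\begin{remark}
By Theorem \ref{main} and Lemma \ref{l21}, the best constant in \eqref{eX} is
$$(p-1)^{\frac{p-1}2}e^{O(p-1)}\qquad\text{as }p\to1.$$
The constant displayed in \eqref{eX} is $(p-1)^{p-1}e^{O(p-1)}$, and the value for a ball is $1$. To leading order in the logarithm, the best constant is thus the geometric mean of these two.
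\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHLV} M. Akman, J. Gong, J. Hineman, J. Lewis and A. Vogel, \emph{The Brunn-Minkowski inequality and a Minkowski problem for nonlinear capacity}, Mem. Amer. Math. Soc. 275 (2022).

\bibitem{BCL} K. Ball, E. Carlen and E. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem{Br} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

\bibitem{Bre} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{BFL} D. Bucur, I. Fragal\`a and J. Lamboley, \emph{Optimal convex shapes for concave functionals}, ESAIM Control Optim. Calc. Var. 18 (2012), 693--711.

\bibitem{CM} F. Cavalletti and A. Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. 208 (2017), 803--849.

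\bibitem{CS} A. Colesanti and P. Salani, \emph{The Brunn-Minkowski inequality for $p$-capacity of convex bodies}, Math. Ann. 327 (2003), 459--479.

\bibitem{CFG} G. Crasta, I. Fragal\`a and F. Gazzola, \emph{On a long-standing conjecture by P\'olya-Szeg\"o and related topics}, Z. Angew. Math. Phys. 56 (2005), 763--782.

\bibitem{FGP} I. Fragal\`a, F. Gazzola and M. Pierre, \emph{On an isoperimetric inequality for capacity conjectured by P\'olya and Szeg\"o}, J. Differential Equations 250 (2011), 1500--1520.

\bibitem{GS} H. Groemer and R. Schneider, \emph{Stability estimates for some geometric inequalities}, Bull. London Math. Soc. 23 (1991), 67--74.

\bibitem{Kl} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017).

\bibitem{KN} B. Kotschwar and L. Ni, \emph{Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 1--36.

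\bibitem{Le} J. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. 66 (1977), 201--224.

\bibitem{LXZZZ} Q. Liu, J. Xiao, N. Zhang, R. Zhang and B. Zhu, \emph{A Minkowski theory for the exterior capacitary volumes and a resolution of the P\'olya-Szeg\"o conjecture}, arXiv:2607.02273.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{X} J. Xiao, \emph{$p$-capacity vs surface-area}, arXiv:1506.03827.

\bibitem{ZZ} R. Zhang and N. Zhang, \emph{A single-point obstruction to local minimality in the P\'olya-Szeg\H{o} capacity-area problem}, arXiv:2611.35295.

\end{thebibliography}
\end{document}
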